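\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\TW}{F_{\mathrm{TW}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Large gaps in the hard edge Pearcey process:\\ the constant term and a third order phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard edge Pearcey process describes non-intersecting squared Bessel paths of order $\alpha>-1$ near the moment at which the lowest paths reach the wall. It depends on a time parameter $\rho$. We find the asymptotics of the probability that a long interval $(0,s)$ is empty, including the constant term, with $\rho$ allowed to depend on $s$ in an arbitrary way. For fixed $\rho$ this evaluates the constant left open by Yao and Zhang, and shows that the coefficient of $\log s$ is $-1/18$ for every $\alpha$. On the curve $27s=-4\rho^3$ the gap probability has a third order phase transition, with a crossover given by a Painlev\'e II tau function. For $\alpha=0$ it has an exact symmetry under $\rho\mapsto-\rho$. The proofs rest on a steepest descent analysis of a $3\times3$ Riemann-Hilbert problem that is uniform in both parameters.
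\end{abstract}

\section{Introduction}

The probability that a determinantal point process has no particle in a given interval is the Fredholm determinant of its kernel on that interval. For long intervals, the growing terms in the logarithm of this determinant can usually be found by integrating a differential identity. The constant of integration is a separate problem.

For the sine kernel the constant was predicted by Dyson and established by Krasovsky \cite{K} and Ehrhardt \cite{E1}. For the Airy and Bessel kernels it was conjectured by Tracy and Widom \cite{TW1,TW2}. If $\TW(x)$ is the determinant of the Airy kernel on $(x,\infty)$, then by Deift, Its and Krasovsky \cite{DIK} and Baik, Buckingham and DiFranco \cite{BBD},
\begin{equation}\label{airytail}
\log\TW(-t)=-\frac{t^3}{12}-\frac18\log t+\chi+o(1),\qquad \chi=\frac{\log2}{24}+\zeta'(-1),
\end{equation}
as $t\to+\infty$. If $D_{\rm Bes}(S)$ is the determinant on $(0,S)$ of the kernel $\frac14\int_0^1J_\alpha(\sqrt{x\xi})J_\alpha(\sqrt{y\xi})\,d\xi$, then
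\begin{equation}\label{besseltail}
\log D_{\rm Bes}(S)=-\frac S4+\alpha\sqrt S-\frac{\alpha^2}4\log S+\chi_\alpha+o(1),\qquad
\chi_\alpha=\log\frac{G(1+\alpha)}{(2\pi)^{\alpha/2}},
\end{equation}
as $S\to+\infty$, where $G$ is the Barnes function. This is due to Ehrhardt \cite{E2} for $|\alpha|<1$ and to Deift, Krasovsky and Vasilevska \cite{DKV} for all $\alpha>-1$.

Both edge kernels occur in the model of non-intersecting squared Bessel paths that start at a common positive point and end at $0$. Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW1} showed that the lowest paths follow the Airy kernel before a critical time and the Bessel kernel after it. Near the critical time they obtained a new kernel \cite{KMW2}, now called the hard edge Pearcey kernel. It coincides with a kernel of Desrosiers and Forrester \cite{DF}, as shown by Delvaux and Vet\H{o} \cite{DV}, and it also appears in random surface growth with a wall \cite{BK}.

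Its gap probability $D(s,\rho)$ on $(0,s)$ was related to integrable systems by Girotti \cite{Gi} and by Dai, Xu and Zhang \cite{DXZ2}, who also treated large gaps in the thinned process. For the process itself, Yao and Zhang \cite{YZ} gave an expansion as $s\to\infty$ with $\rho$ bounded. It contains an undetermined constant, whose evaluation they leave open. The problem is raised again in \cite{DLXYZ}.

Our purpose is to solve this problem, and more generally to describe $D(s,\rho)$ all the way from the Airy regime \eqref{airytail} to the Bessel regime \eqref{besseltail}. The two regimes turn out to be separated by a phase transition.

The main idea is taken from \cite{KMW1}. In that paper the special functions are removed from the jumps of a $3\times3$ Riemann-Hilbert (RH) problem by means of a fundamental solution of their differential equation. This creates a second cut, on the negative axis, where there are no particles. The second cut either ends at the origin, with a Bessel parametrix, or is detached from it, with an Airy parametrix. We find that the critical process with a large gap has the same two configurations. The phase transition is the moment at which the second cut leaves the origin.

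To fix the constants we integrate from a regime where they are known. This strategy goes back to \cite{K,DIK,DKV}. It is used for higher order Tracy-Widom laws in \cite{DLXYZ}, where its applicability to the present kernel is anticipated. It requires a Deift-Zhou analysis \cite{DZ} with shrinking disks. For fixed $\rho$, the RH problem, the identity \eqref{drho} and the Riemann surface below are, up to normalization, those of \cite{KMW2,DXZ2,YZ}. We derive them again in the form that we need, and use no asymptotic result from \cite{DXZ2,YZ}.

\section{Statement of results}

\subsection{The hard edge Pearcey kernel}

Throughout, $\alpha>-1$ is fixed and powers have their principal values. For $\rho\in\R$ put
\[ \theta(u;z)=\frac{u^2}2+\rho u+\frac zu . \]
After inversion of both integration variables, the kernel of \cite{KMW2,YZ} reads
\begin{equation}\label{kernel}
K(x,y)=\frac1{(2\pi i)^2}\int_\Gamma du\int_\Sigma dv\,\frac{(-v)^\alpha}{(-u)^\alpha}\,\frac{e^{\theta(u;x)-\theta(v;y)}}{uv(v-u)},\qquad x,y>0 .
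\end{equation}
The loop $\Sigma$ leaves $0$ along the lower side of $\R_+$, turns clockwise around $0$, and returns along the upper side of $\R_+$. The contour $\Gamma$ is a vertical line to the left of $\Sigma$, oriented upwards. The kernel is $y^\alpha$ times a real entire function, see \eqref{gaussform}. We study
\[ D(s,\rho)=\det(I-K)_{(0,s)},\qquad F(s,\rho)=\log D(s,\rho). \]

\subsection{The constant term}

\begin{theorem}\label{th:const}
As $s\to\infty$, uniformly for $\rho$ in compact sets,
\begin{multline}\label{fixedrho}
F(s,\rho)=-\frac{9}{2^{14/3}}s^{4/3}+\frac\rho2s+\frac{3\alpha-\rho^2}{2^{7/3}}s^{2/3}-\frac{\alpha\rho}{2^{2/3}}s^{1/3}\\
-\frac1{18}\log s+\frac{\rho^4}{108}+\frac{\alpha\rho^2}6+C_\alpha+o(1),
\end{multline}
where
\[ C_\alpha=\zeta'(-1)+\Bigl(\frac7{36}-\frac{\alpha^2}2\Bigr)\log2-\frac1{12}\log3 . \]
\end{theorem}

The power terms and the polynomial in $\rho$ agree with \cite[Theorem 1.1]{YZ}. The coefficient of $\log s$ is given there (we refer to the arXiv version) as $-(12\alpha^2+1)/72$. This equals $-1/18$ only for $\alpha=\pm1/2$, so Theorem \ref{th:const} also corrects that term. See Remark \ref{rem:check} for a check.

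\subsection{The two phases}

Theorem \ref{th:const} is a special case of a uniform result. Define
\[ \rho^*=3(s/4)^{1/3},\qquad \kappa=(4\rho^*/9)^{1/3},\qquad t_\pm=\kappa(\rho^*\mp\rho). \]
We distinguish three limits.
\begin{description}
\item[\rm Case 1:] $t_+\to+\infty$ and $t_-\to+\infty$, so that $|\rho|<\rho^*$.
\item[\rm Case 2:] $t_-\to-\infty$ and $s|\rho|\to\infty$, so that $\rho<-\rho^*$.
\item[\rm Case 3:] $s\to\infty$ and $t_-$ stays bounded.
\end{description}
Any sequence with $s\to\infty$ has a subsequence that belongs to one of these cases, or along which $t_+$ is bounded above. In the latter situation $D$ does not tend to $0$, by Proposition \ref{prop:limits}(a) and monotonicity in $s$.

\begin{theorem}\label{th:case1}
In Case 1 we have $F=F_1+o(1)$, where
\[ F_1=-\frac{(\rho^*-\rho)^3(3\rho^*+\rho)}{108}+\frac{\alpha(\rho^*-\rho)^2}6-\frac18\log t_++\frac{4\alpha^2-1}8\log\frac{\rho^*+\rho}{2\rho^*}+\chi . \]
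\end{theorem}

\begin{theorem}\label{th:case2}
In Case 2, let $b\in(0,2|\rho|/3)$ solve $b^2(|\rho|-b)=s$. Then $F=F_2+o(1)$, where
\[ F_2=\rho s+\alpha\Bigl(2|\rho|b-\frac32b^2\Bigr)-\frac{\alpha^2}2\log\bigl(2|\rho|b-3b^2\bigr)+\chi_\alpha . \]
\end{theorem}

Thus, if $\rho=\beta\rho^*$ with $\beta$ fixed and $s\to\infty$,
\[ \frac{F}{(\rho^*)^4}\to\frac{4\beta}{27}-\begin{cases}\frac1{108}(1+\beta)^3(3-\beta),&-1<\beta<1,\\ 0,&\beta<-1.\end{cases} \]
The third derivative of the limit jumps at $\beta=-1$.

The crossover is described by a function $m_\alpha(x)$ that is defined in Section \ref{sec:models} through the RH problem for the Painlev\'e XXXIV equation.

\begin{theorem}\label{th:case3}
There is a positive function $\tau_\alpha$ on $\R$ with $(\log\tau_\alpha)'(x)=x^2/4-m_\alpha(x)$ such that in Case 3
\begin{equation}\label{cross}
F=\rho s+\frac{\alpha(\rho^*-\rho)^2}6-\frac{\alpha^2}2\log(2\kappa\rho^*)+\log\tau_\alpha(-t_-)+o(1).
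\end{equation}
As $x\to+\infty$ it satisfies
\begin{align}
\log\tau_\alpha(-x)&=-\frac{x^3}{12}+\frac{4\alpha^2-1}8\log x+\chi+\OO(x^{-3/2}),\label{tauleft}\\
\log\tau_\alpha(x)&=-\frac{2\alpha}3x^{3/2}-\frac{\alpha^2}4\log x+\chi_\alpha+\OO(x^{-3/2}).\label{tauright}
\end{align}
\end{theorem}

\begin{remark}\label{rem:check}
The function $\tau_\alpha$ is a Painlev\'e II tau function of the kind studied in \cite{FW,WXZ}. In particular $\tau_1$ is a constant multiple of $u\TW$, where $u$ is the Hastings-McLeod solution. Since $u(-x)\sim\sqrt{x/2}$, formula \eqref{tauleft} says that the multiple is $\sqrt2$. Since $u(x)\sim\operatorname{Ai}(x)$, formula \eqref{tauright} gives $\sqrt2$ again. The first value comes from \eqref{airytail} through Theorem \ref{th:case1}, and the second from \eqref{besseltail} through Theorem \ref{th:case2}. This checks the $\alpha$-dependence of the logarithmic and constant terms. The remark is not used in the proofs.
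\end{remark}

\subsection{A reflection symmetry}

\begin{theorem}\label{th:sym}
If $\alpha=0$, then $D(s,-\rho)=e^{-\rho s}D(s,\rho)$ for all $s>0$ and $\rho\in\R$.
\end{theorem}

So for $\rho>0$, the lowest particle with parameter $-\rho$ is distributed as the minimum of the lowest particle with parameter $\rho$ and an independent exponential variable of rate $\rho$.

Sections \ref{sec:first}--\ref{sec:final} contain the RH analysis, and the theorems are deduced in Section \ref{sec:proofs}. We write $E_{ij}$ for the matrix units. All lines and rays are oriented from left to right, and circles clockwise.

\section{The RH problem and its first transformation}\label{sec:first}

\subsection{A fundamental matrix}

Let $\mathbf u=(u,1,u^{-1})^T$, and let $\Psi$ be the matrix with columns
\begin{equation}\label{psis}
\begin{aligned}
\psi_1(z)&=\frac1{2\pi i}\int_{-1+i\R}\mathbf u\,(-u)^{-\alpha}e^{\theta(u;z)}du,\\
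\psi_2(z)&=\frac1{2\pi i}\int_{\mp i\infty}^0\mathbf u\,(-z/u)^{\alpha}e^{\theta(u;z)}du,\qquad\pm\Im z>0,\\
\psi_3(z)&=\frac1{2\pi i}\int_{1+i\R}\mathbf u\,u^{-\alpha}e^{\theta(u;z)}du .
\end{aligned}
\end{equation}
The columns $\psi_1,\psi_3$ are entire. The ray in $\psi_2$ may be turned as long as $\Re u^2<0$ and $\Re(z/u)<0$ on it. For $z>0$ we turn both rays to the left, and together they form a contour for $\psi_1$. For $z<0$ we turn them to the right. Hence
\begin{equation}\label{Psijump}
\Psi_+=\Psi_-(I+x^\alpha E_{12})\ \text{ on }\R_+,\qquad \Psi_+=\Psi_-(I+|x|^\alpha E_{32})\ \text{ on }\R_- .
\end{equation}
This is the pattern of jumps produced by the first transformation in \cite{KMW1}. Integration by parts shows that $\psi_1$, $z^{-\alpha}\psi_2$ and $\psi_3$ solve
\begin{equation}\label{ode}
\psi'=A_0\psi,\qquad A_0=\begin{pmatrix}0&1&0\\0&0&1\\1/z&\rho/z&-\alpha/z\end{pmatrix}.
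\end{equation}
So $\det\Psi$ is constant. It is non-zero by Lemma \ref{lem:infty}, whose proof uses only \eqref{psis}.

The substitution $u=-z/\omega$ gives
\begin{equation}\label{psi2}
\psi_2(z)=-\frac1{2\pi i}\int_0^\infty(u^2,u,1)^Te^{u^2/2+\rho u}\,\omega^{\alpha-1}e^{-\omega}d\omega
\end{equation}
along a ray in $\Re\omega>0$. In particular $\psi_2(z)=o(1/z)$ as $z\to0$. We shall also use Hankel's formula in the form
\begin{equation}\label{hankel}
\frac1{2\pi i}\int_\Sigma(-v)^{\beta-1}e^{-y/v}dv=\frac{y^\beta}{\Gamma(\beta+1)} .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $q(y)=\frac{y^\alpha}{2\pi i}(0,1,0)\Psi_+(y)^{-1}$. Then
\[ K(x,y)=\frac{q(y)\psi_1(x)}{x-y},\qquad\partial_\rho K(x,y)=\Psi_{31}(x)\,q_1(y). \]
\end{lemma}

\begin{proof}
The function $g=1/(uv(v-u))$ satisfies $\partial_u(u^2g)+\partial_v(v^2g)=0$. Integrating by parts, we may therefore replace a factor $x-y$ under the integral \eqref{kernel} by $u^3-v^3+\rho(u^2-v^2)-\alpha(u-v)$. This gives the first formula with
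\[ q(y)=-\frac1{2\pi i}\int_\Sigma\Bigl(\frac1v,\ 1+\frac\rho v,\ v+\rho-\frac\alpha v\Bigr)(-v)^\alpha e^{-\theta(v;y)}dv . \]
The second formula, with the same $q$, is immediate from \eqref{kernel}.

It remains to identify this $q$. Another integration by parts replaces $v+\rho-\alpha/v$ by $y/v^2$, and using both forms one finds $q'=-qA_0$. Hence $q\psi_1$, $y^{-\alpha}q\psi_{2+}$ and $q\psi_3$ do not depend on $y$. Let $\alpha>0$ and $y\to0$. By \eqref{hankel}, $q=\OO(y^\alpha)$ and $q_3\sim-y^\alpha/\Gamma(\alpha)$. By \eqref{psi2}, $\psi_{2+}\to-\frac{\Gamma(\alpha)}{2\pi i}(0,0,1)^T$. The three constants are thus $0$, $1/(2\pi i)$ and $0$. For fixed $y>0$ they are entire in $\alpha$, so these values hold for all $\alpha$.
\end{proof}

\subsection{Removal of the special functions}

Until the end of Section \ref{sec:final} we assume $D(s,\rho)\ne0$. Put $\widetilde\psi=(I-K)^{-1}\psi_1$ on $(0,s)$ and
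\[ Y(z)=I-\int_0^s\frac{\widetilde\psi(x)q(x)}{x-z}\,dx=I+\frac{Y_1}z+\OO(z^{-2}),\qquad z\to\infty . \]
By the theory of integrable operators \cite{IIKS,DIZ}, $Y_+=Y_-(I-2\pi i\,\psi_1q)$ on $(0,s)$, and $(I-K)^{-1}K$ has the kernel
\begin{equation}\label{resolvent}
\frac{q(y)Y_+(y)^{-1}Y_+(x)\psi_1(x)}{x-y}.
\end{equation}
The first transformation is $X=Y\Psi$. To describe $X$ at the origin we let
\[ h(z)=\frac{z^\alpha}{2i\sin\alpha\pi}\quad(\alpha\notin\mathbb Z),\qquad h(z)=\frac{(-1)^\alpha z^\alpha}{2\pi i}\log\frac z\ell\quad(\alpha\in\mathbb Z), \]
with any $\ell>0$. Then $h_+-h_-=|x|^\alpha$ on $\R_-$.

\begin{proposition}\label{prop:X}
The matrix $X$ has the following properties.
\begin{enumerate}
\item It is analytic in $\C\setminus((-\infty,0]\cup[s,\infty))$, with constant non-zero determinant.
\item $X_+=X_-(I+x^\alpha E_{12})$ on $(s,\infty)$ and $X_+=X_-(I+|x|^\alpha E_{32})$ on $(-\infty,0)$.
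\item With $H_0$ analytic near $0$ and $H_s$ analytic near $s$,
\[ X=H_0\,(I+hE_{32}),\qquad X=H_s\Bigl(I-\frac{z^\alpha}{2\pi i}\log(s-z)E_{12}\Bigr). \]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel}, the jump of $Y$ is $\Psi_+(I-x^\alpha E_{12})\Psi_+^{-1}$. It cancels the jump of $\Psi$ on $(0,s)$. The columns $Y\psi_1$ and $Y\psi_3$ are entire, since $q\psi_1=q\psi_3=0$. By \eqref{Psijump} and \eqref{psi2}, the function $\psi_2-h(z)\psi_3+h(-z)\psi_1$ is analytic at $0$. As $Y=o(1/z)$ there, also $Y\psi_2=o(1/z)$. Hence the isolated singularity of $H_0$ is removable. So is that of $H_s$, because $Y$ grows at most logarithmically at $s$. Finally, $\det X$ is entire and tends to $\det\Psi$ at infinity.
\end{proof}

\subsection{Differential identities}

The second identity below expresses $\partial_sF$ by data at the origin rather than at $s$. Its proof uses the Hamiltonians of Jimbo, Miwa and Ueno \cite{JMU}.

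\begin{proposition}\label{prop:diff}
With $B=H_0(0)^{-1}H_0'(0)$ we have
\begin{align}
\partial_\rho F&=-(Y_1)_{31},\label{drho}\\
\partial_sF&=\rho+\alpha B_{22}-\frac{\delta_{\alpha,0}}{2\pi i}B_{23}.\label{ds}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:kernel}, $\partial_\rho F=-\Tr((I-K)^{-1}\partial_\rho K)=-\int_0^s\widetilde\psi_3\,q_1\,dx$, which is \eqref{drho}.

The matrix $\widetilde X=X\diag(1,z^{-\alpha},1)$ has constant jumps. Hence $A=\widetilde X'\widetilde X^{-1}$ is analytic in $\C\setminus\{0,s\}$. We compute the residues of $\frac12\Tr A^2$.

At infinity $A=YA_0Y^{-1}+\OO(z^{-2})$, so $\frac12\Tr A^2=\rho/z+\OO(z^{-2})$. The two finite residues therefore add up to $\rho$.

By Proposition \ref{prop:X}, the residue at $s$ is $-\frac{s^\alpha}{2\pi i}(H_s^{-1}H_s')_{21}(s)$. This is minus the value of \eqref{resolvent} at $x=y=s$, which is $\partial_sF$.

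Near $0$,
\[ H_0^{-1}AH_0=H_0^{-1}H_0'-\frac\alpha zE_{22}+z^\alpha(z^{-\alpha}h)'E_{32}. \]
The last coefficient is analytic at $0$, unless $\alpha=0$, when it is $1/(2\pi iz)$. So the residue at $0$ is $-\alpha B_{22}+\delta_{\alpha,0}B_{23}/(2\pi i)$, and \eqref{ds} follows.
\end{proof}

\section{The Riemann surface and the second transformation}\label{sec:surface}

We put
\[ c=\rho^*/3\ \text{ in Cases 1 and 3},\qquad c=|\rho|/3\ \text{ in Case 2},\qquad p=s-4c^3,\qquad\varepsilon_\pm=1\mp\frac\rho{3c}. \]
Thus $p=0$ in Cases 1 and 3, while $p<0$ and $\varepsilon_-=0$ in Case 2. The Riemann surface is given by
\begin{equation}\label{curve}
z=z(w)=s+(w+c)^2(w-2c)=p+(w-c)^2(w+2c).
\end{equation}
For $p<z<s$ the solutions are ordered as $w_1<-c<w_2<c<w_3$. We continue them to $\C\setminus((-\infty,p]\cup[s,\infty))$. Then $w_{1\pm}=w_{2\mp}$ on $(s,\infty)$ and $w_{3\pm}=w_{2\mp}$ on $(-\infty,p)$. For $\Im z>0$, the points $w_1,w_3$ are in the upper half plane and $w_2$ is in the lower one.

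Let $w_0=w_2(0)\in(-c,c]$ and $\lambda(w)=\frac32w^2+\rho w$. We define $\Lambda=\diag(\Lambda_1,\Lambda_2,\Lambda_3)$ by
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda_1=\lambda(w_1)-\alpha\log(w_0-w_1),\qquad\Lambda_3=\lambda(w_3)-\alpha\log(w_3-w_0),\\
\Lambda_2=\lambda(w_2)+\alpha\log\frac z{w_0-w_2}.
\end{gathered}
\end{equation}
These functions are analytic in the cut plane.

We open lenses around the two cuts, bounded by the rays
\[ \Delta_s^\pm=s+e^{\pm\pi i/6}\R_+,\qquad\Delta_p^\pm=p+e^{\pm5\pi i/6}\R_+ . \]
For $\pm\Im z>0$, let $L=I\mp z^{-\alpha}E_{21}$ in the right lens, $L=I\mp(-z)^{-\alpha}E_{23}$ in the left lens, and $L=I$ elsewhere. The second transformation is
\begin{equation}\label{Tdef}
T=C^{-1}XLe^{-\Lambda},
\end{equation}
where $C$ is the constant matrix of Lemma \ref{lem:infty} below. By Proposition \ref{prop:X} and \eqref{Lambda}, $T_+=T_-j_T$ with
\begin{equation}\label{Tjump}
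j_T=\begin{cases}
E_{12}-E_{21}+E_{33}&\text{on }(s,\infty),\\
E_{11}+E_{32}-E_{23}&\text{on }(-\infty,p),\\
I+z^{-\alpha}e^{\Lambda_2-\Lambda_1}E_{21}&\text{on }\Delta_s^\pm,\\
I+(-z)^{-\alpha}e^{\Lambda_2-\Lambda_3}E_{23}&\text{on }\Delta_p^\pm,\\
I+(-z)^{\alpha}e^{\Lambda_3-\Lambda_2}E_{32}&\text{on }(p,0)\text{ in Case 2}.
\end{cases}
\end{equation}
Since $w_1+w_2+w_3=0$, we have
\begin{equation}\label{lamdiff}
\begin{aligned}
\lambda(w_3)-\lambda(w_2)&=\tfrac32(w_3-w_2)\bigl(2c\varepsilon_--(w_1+2c)\bigr),\\
\lambda(w_1)-\lambda(w_2)&=\tfrac32(w_2-w_1)\bigl(2c\varepsilon_+-(2c-w_3)\bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lens}
There is an absolute constant $\eta>0$ such that, for $\varepsilon_-\ge0$, $z\in\Delta_p^\pm$ and $d=|z-p|/c^3$,
\[ \Re\bigl(\lambda(w_3)-\lambda(w_2)\bigr)\ge\eta c^2\bigl(\varepsilon_-\min(d^{1/2},d^{1/3})+\min(d^{3/2},d^{2/3})\bigr). \]
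The same holds for $\lambda(w_1)-\lambda(w_2)$ on $\Delta_s^\pm$, with $\varepsilon_+$ and $d=|z-s|/c^3$. In Case 3 the first estimate holds without the term in $\varepsilon_-$, if $d$ is bounded away from $0$ and $c$ is large.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Delta_p^+$. Write $w_1=-2c\cos\omega$ with $\omega=\omega_1+i\omega_2$ and $0<\omega_1<\pi/3$. Then $z-p=4c^3\sin^2(3\omega/2)$ and
\[ \lambda(w_3)-\lambda(w_2)=6\sqrt3\,c^2\bigl(\varepsilon_-\sin\omega+\sin\omega\,(\cos\omega-1)\bigr). \]
Clearly $\Re\sin\omega>0$. On the ray, $\tanh(3\omega_2/2)=\tan(5\pi/12)\tan(3\omega_1/2)$. This gives $\omega_2>2\omega_1$, and so $\cos\omega_1\cosh\omega_2\ge(1-\omega_1^2/2)(1+2\omega_1^2)>1$. Therefore
\[ \Re\bigl(\sin\omega\,(\cos\omega-1)\bigr)=\sin\omega_1\,(\cos\omega_1\cosh2\omega_2-\cosh\omega_2)>0 . \]
The arguments of $\sin\omega$ and $\sin\omega\,(\cos\omega-1)$ tend to $5\pi/12$ and $\pi/4$ as $d\to0$, and to $4\pi/9$ and $7\pi/18$ as $d\to\infty$. Hence both real parts are comparable to the moduli, and these are comparable to the two minima. In Case 3 we have $\varepsilon_-=\OO(c^{-4/3})$, so the second term absorbs the first.
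\end{proof}

\section{The global parametrix}\label{sec:global}

Take $\sqrt{w^2-c^2}\sim w$ at infinity, with a cut on $[-c,c]$, and define
\begin{equation}\label{Ndef}
N=\bigl(\mathbf n(w_1),\ \pm\mathbf n(w_2),\ \mathbf n(w_3)\bigr),\quad\pm\Im z>0,\qquad\mathbf n(w)=\frac{(w^2,w,1)^T}{\sqrt{w^2-c^2}} .
\end{equation}
Then $N$ is analytic across $(p,s)$ and has the first two jumps in \eqref{Tjump}. Its determinant is a non-zero constant. The rows of the inverse of a Vandermonde matrix are given by the Lagrange polynomials, and $z'(w)=3(w^2-c^2)$. From this we get
\begin{equation}\label{Nid}
(N^{-1})_{j1}=\tfrac13N_{3j},\qquad(N^{-1}N')_{jj}=0,\qquad j=1,2,3 .
\end{equation}

\begin{lemma}\label{lem:infty}
Fix $s$, $\rho$ and $c$ with $p\le0$. There is an invertible upper triangular matrix $C$ with equal diagonal entries such that
\[ \Psi Le^{-\Lambda}=C\bigl(I+\Psi_1/z+\OO(z^{-2})\bigr)N,\qquad z\to\infty . \]
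If $p=0$, then
\begin{equation}\label{a}
(\Psi_1)_{31}=a:=\frac{(\rho^*-\rho)^2(2\rho^*+\rho)}{27}-\frac{\alpha(\rho^*-\rho)}3 .
\end{equation}
\end{lemma}

\begin{proof}
The saddle points of $\theta$ solve $u^3+\rho u^2=z$. For large $z$ they are $u_j=U(w_j)$, with one Laurent series $U(w)=w+\OO(1)$. Moreover,
\[ \theta(u;z)-\theta(u_j;z)=(u-u_j)^2\Bigl(\frac12+\frac{u_j+\rho}u\Bigr). \]
Each column of $\Psi L$ is one of the integrals \eqref{psis}, except that inside a lens the line in $\psi_1$ or $\psi_3$ is replaced by a ray joining $0$ and $\pm i\infty$, oriented upwards.

If column $j$ is an integral over a ray, then $\Re(u_j^2)/|u_j|^2$ is negative and bounded away from $0$, and we use the ray through $u_j$. If it is an integral over a line, then $|\Re u_j|/|u_j|\ge\cos(5\pi/18)-o(1)$, and we use the vertical line through $u_j$. On that line $\Re(\frac12+u_j/u)\ge1-|u_j|/(2|\Re u_j|)$, which is bounded below by a positive constant. In both situations Laplace's method applies uniformly.

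It gives a complete expansion whose leading term is $(2\pi(3+2\rho/u_j))^{-1/2}$ times the integrand at $u_j$, with an extra minus sign for $\psi_2$ when $\Im z<0$. The relative corrections are $\OO(u_j^{-2})$, and they are the same rational functions of $u_j$ for all $j$. So, up to a common constant factor, $\Psi Le^{-\Lambda}$ is asymptotic to \eqref{Ndef} with $(w^2,w,1)^T$ replaced by a vector of series
\[ (w^2+\cdots,\ w+\cdots,\ 1+a'/w+\cdots)^T \]
in decreasing integer powers of $w$.

By \eqref{curve}, $w^{-1}=(w^2-3c^2)/(z-s+2c^3)$. It follows that every negative power of $w$ is a combination of $w^2,w,1$ with coefficients $\OO(1/z)$, and that for $w^{-2},w^{-3},\dots$ the coefficient of $w^2$ is $\OO(z^{-2})$. This proves the expansion, with $(\Psi_1)_{31}=a'$.

Let $p=0$ and $k=\rho/3$. Then $y=U(w)+k$ solves $y^3-3k^2y+2k^3=w^3-3c^2w+2c^3$, so that
\[ y=w+\frac{k^2-c^2}w+\frac{2(c^3-k^3)}{3w^2}+\OO(w^{-3}). \]
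At the saddle point $\theta=\lambda(y)-9k^2/2$. Hence the coefficient of $1/w$ in $\theta-\lambda(w)$ is $(c-k)^2(2c+k)$. The remaining factor in the third row is
\[ \frac{\sqrt{w^2-c^2}}{U}\Bigl(\frac{w-c}U\Bigr)^\alpha\Bigl(1+\frac{2k}U\Bigr)^{-1/2}=1+\frac{\alpha(k-c)}w+\OO(w^{-2}). \]
The sum of the two coefficients is $a$.
\end{proof}

Consequently $T=(I+T_1/z+\OO(z^{-2}))N$ with $T_1=\Psi_1+C^{-1}Y_1C$. Conjugation by $C$ does not change the $(3,1)$ entry. So in Cases 1 and 3, \eqref{drho} becomes
\begin{equation}\label{drhoT}
\partial_\rho F=a-(T_1)_{31}.
\end{equation}

\section{Local parametrices}\label{sec:local}

Around each branch point $z_*\in\{p,s\}$ we take a disk of radius $c^3r_*$, and we attach to it a large parameter $n_*$. With $\hat z_0=4-s/c^3$, which lies in $(0,4)$ in Case 2, the choices are
\[
\begin{array}{c|cc|cc}
&r_s&n_s&r_p&n_p\\\hline
\text{Case 1}&\delta\varepsilon_+&c^2\varepsilon_+^{3/2}&\delta\varepsilon_-&c^2\varepsilon_-^{3/2}\\
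\text{Case 2}&\delta(4-\hat z_0)&c^2(4-\hat z_0)^{1/2}&\delta\hat z_0&c^2\hat z_0^{3/2}\\
\text{Case 3}&\delta&c^2&\delta&c^{2/3}
\end{array}
\]
In Case 1, $n_s=t_+^{3/2}/6$ and $n_p=t_-^{3/2}/6$. In Case 2, $n_s=(s|\rho|/3)^{1/2}$ and $n_p\ge|t_-|^{3/2}$.

The number $\delta>0$ is small and fixed. It depends only on $\alpha$ and, in Case 3, on a bound for $|t_-|$. The same is true from now on for the constants in $\OO$, $\lesssim$ and $\asymp$.

We call the branch point with the smaller radius \emph{critical} (we take $p$ if the radii are equal), and write $r,n$ for its parameters. We assume that $n$ exceeds a large constant. The other branch point has $r_*\asymp1$ and $n_*\asymp c^2$. In all cases
\begin{equation}\label{nr}
n\lesssim c^2r^{1/2},\qquad\text{hence}\qquad r^{-1}\lesssim c^4 .
\end{equation}

\subsection{Model problems}\label{sec:models}

Let $M=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$ and $\nu>-1$. We consider $2\times2$ matrix functions $\Phi(\xi)$ with these properties.
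\begin{enumerate}
\item $\Phi$ is analytic off $\R_-$ and the rays $\arg\xi=\pm5\pi/6$. Its jump is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\R_-$ and $I+e^{\pm\nu\pi i}E_{21}$ on the rays.
\item For $|\arg\xi|<5\pi/6$ we have $\Phi=\widehat\Phi(\xi)(I+h(\xi)E_{12})\xi^{\nu\sigma_3/2}$, where $\widehat\Phi$ is analytic at $0$ and $h$ is taken with $\nu$ in place of $\alpha$.
\item $\Phi=(I+\Phi_1/\xi+\OO(\xi^{-2}))\,\xi^{-\sigma_3/4}Me^{\vartheta(\xi)\sigma_3}$ as $\xi\to\infty$.
\end{enumerate}
We write $(\Phi_1)_{12}=im$. Then item 3 implies
\begin{equation}\label{modelasym}
\Phi=\xi^{-\sigma_3/4}M\left(I+\frac m{2\xi^{1/2}}\begin{pmatrix}-1&i\\i&1\end{pmatrix}+\OO(\xi^{-1})\right)e^{\vartheta\sigma_3}.
\end{equation}
We use three known solutions.

\emph{The Bessel model} has $\vartheta=\xi^{1/2}$. It is solved in \cite[Section 6]{KMVV}, up to scaling and a constant left factor. The large argument expansions of the Bessel functions give $m=(4\nu^2-1)/8$.

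\emph{The Painlev\'e model} has $\vartheta=-\frac23\xi^{3/2}-x\xi^{1/2}$. It is the Painlev\'e XXXIV problem of \cite{IKO} with the jump on $\R_+$ removed. It has a unique solution for every real $x$, see \cite{WXZ}, or \cite{CK,CKV} for its Painlev\'e II form. The solution is analytic in $x$ in a neighborhood of $\R$, and item 3 holds locally uniformly there. We denote its coefficient $m$ by $m_\nu(x)$.

\emph{The Airy model} \cite{DKMVZ} has $\nu=0$, $\vartheta=-\frac23\xi^{3/2}$ and an additional jump $I+E_{12}$ on $\R_+$. Item 2 is replaced by boundedness at $0$. The middle factor in \eqref{modelasym} is $I+\OO(\xi^{-3/2})$.

Since the jumps are constant, the two rays can be bent inside narrow sectors without affecting these expansions.

\subsection{Parametrices at the branch points}

At $s$ we set $j=1$, $w_*=-c$ and $\mathcal N=(N_1,-N_2)$, where $N_k$ is the $k$th column of $N$. At $p$ we set $j=3$, $w_*=c$ and $\mathcal N=(N_3,N_2)$. Define
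\[ 2\varphi=\lambda(w_j)-\lambda(w_2)+\alpha\log\Bigl(\pm\frac{w_2-w_0}{w_j-w_0}\Bigr), \]
with the sign for which the logarithm vanishes at $z_*$. The function $\varphi$ is odd under the exchange of $w_j$ and $w_2$, so it is $(z-z_*)^{1/2}$ times an analytic function. We choose a model and a local variable $f$ as follows.

\begin{itemize}
\item At $s$ we use the Bessel model with $\nu=0$. At $p$ in Case 1 we use it with $\nu=\alpha$. Here $f=\varphi^2$. By \eqref{lamdiff}, on the disk of twice the radius $\varphi$ equals $\frac32c\varepsilon_+(w_2-w_1)$, respectively $\frac32c\varepsilon_-(w_3-w_2)$, times a factor that is as close to $1$ as we wish if $\delta$ is small and $n$ is large. On the circle $|f|^{1/2}\asymp n_*$.
\item At $p$ in Cases 2 and 3 we define $f$ by $\frac23f^{3/2}=\frac34(w_3-w_2)(w_1+2c)$. In Case 2 we use the Airy model. Then $|f|^{3/2}\asymp n_p$ on the circle, and $\varphi-\vartheta(f)$ is bounded.
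\item In Case 3 we use the Painlev\'e model with $\nu=\alpha$ and the parameter $x(z)=-(\varphi+\frac23f^{3/2})/f^{1/2}$, so that $\varphi=\vartheta(f)$. As $z\to0$ we have $f^{1/2}\sim(w_3-c)/\kappa$. Hence $x(z)$ is analytic and
\begin{equation}\label{x0}
x(0)=-t_-+\OO(c^{-2/3}).
\end{equation}
For small $\delta$ the values $x(z)$ stay in a compact set on which the model is solvable. On the circle $|f|^{1/2}\asymp n_p$.
\end{itemize}
In each case $f$ is conformal, close to a linear map, and positive on the side of $(p,s)$. We bend the rays of the model so that they contain the images of the lens boundaries. Set
\begin{equation}\label{Pdef}
\mathcal P=E\,\Phi(f)\,e^{-\varphi\sigma_3},\qquad E=\mathcal Ne^{(\varphi-\vartheta(f))\sigma_3}M^{-1}f^{\sigma_3/4}.
\end{equation}
The $3\times2$ matrix $E$ has no jump and is $\OO(|z-z_*|^{-1/2})$, so it is analytic. We let $P$ be the matrix obtained from $N$ by replacing the pair $\mathcal N$ by $\mathcal P$.

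Comparison with \eqref{Tjump} shows that $P$ and $T$ have the same jumps in the disk. At $s$, the sign in $\mathcal N$ compensates for the reversal of the orientation by $f$. The matrix $TP^{-1}$ is also analytic at $z_*$. If $\nu=0$, this is because it grows at most like a power of the logarithm. If $\nu=\alpha$, it follows from item 2 of the model and Proposition \ref{prop:X}, since $(I+h(z)E_{12})(z/f)^{\alpha\sigma_3/2}(I-h(f)E_{12})$ is analytic at $0$. On the circle,
\begin{equation}\label{match}
P=N\bigl(I+\OO(1/n_*)\bigr).
\end{equation}

We need one entry of the first correction.

\begin{lemma}\label{lem:res}
For the Bessel and Painlev\'e models, the term with $m$ in \eqref{modelasym} contributes to $(PN^{-1})_{31}$ a meromorphic function in the disk. Its only pole is at $z_*$, with residue $-m/\gamma$, where $m$ is evaluated at $z_*$ and $\gamma=\lim_{z\to z_*}f^{1/2}/(w_j-w_*)$.
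\end{lemma}

\begin{proof}
By \eqref{Nid} and \eqref{Pdef} the contribution is
\[ -\frac m{6f^{1/2}}(\mathcal N_{31}-i\mathcal N_{32})^2 . \]
Since $E$ is analytic, so are $f^{1/4}(\mathcal N_{31}-i\mathcal N_{32})$ and $f^{-1/4}(\mathcal N_{31}+i\mathcal N_{32})$. Hence the contribution is meromorphic, and $\mathcal N_{31}-i\mathcal N_{32}\sim2\mathcal N_{31}$ as $z\to z_*$. Now use $\mathcal N_{31}^2\sim1/(2w_*(w_j-w_*))$ and $z-z_*\sim3w_*(w_j-w_*)^2$.
\end{proof}

\subsection{Parametrix at the origin in Case 2}

In Case 2 the jump on $(p,0)$ is small near the origin, but it is unbounded if $\alpha<0$. As in \cite{KMW1}, we absorb it into a triangular factor. In the disk $|z|<c^3r$ we take $\ell=c^3r$ in the definition of $h$, and
\[ P=Ne^{\Lambda}(I+hE_{32})e^{-\Lambda}. \]
By Proposition \ref{prop:X},
\begin{equation}\label{Rorigin}
TP^{-1}=C^{-1}H_0e^{-\Lambda}N^{-1},
\end{equation}
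which is analytic in this disk.

\section{Final transformation}\label{sec:final}

Let $R=TP^{-1}$ in the disks and $R=TN^{-1}$ outside them. Then $R=I+T_1/z+\OO(z^{-2})$ at infinity. Its jump contour $\Sigma_R$ consists of the circles, together with the parts of $\Delta_s^\pm$, $\Delta_p^\pm$ and $(p,0)$ outside the disks.

We pass to the variable $\hat z=(z-p)/c^3$. Then $N=\diag(c,1,c^{-1})\widehat N(\hat z)$, where $\widehat N$ contains no parameters. Let $d$ be the distance from $\hat z$ to the critical branch point $\hat z_*\in\{0,4\}$.

Because $\widehat N$ is large on a small circle, we need a constant conjugation, as in \cite{DIK}. Near $\hat z_*$, up to a constant right factor, $\widehat N=\widehat E(\hat z)\diag(e^{-1/4},e^{1/4},1)$, where the symbol $e$ stands here for $\pm(\hat z-\hat z_*)$ and $\widehat E$ is analytic and invertible. Put
\[ W=\diag(r^{1/4},r^{-1/4},1)\,\widehat E(\hat z_*)^{-1}. \]
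We have $\widehat E(\hat z_*)^{-1}\widehat E(\hat z)=I+\OO(d)$ for $d\le1$, and $\widehat N^{\pm1}=\OO(|\hat z|^{1/3})$ at infinity. Therefore, outside the disks at $p$ and $s$,
\begin{equation}\label{cond}
\|W\widehat N\|+\|(W\widehat N)^{-1}\|\lesssim(d/r)^{1/4}(1+d),\qquad\|W\|\,\|W^{-1}\|\lesssim r^{-1/2}.
\end{equation}
Define
\[ \widehat R=W\diag(c^{-1},1,c)\,R\,\diag(c,1,c^{-1})W^{-1}, \]
and write its jump as $\widehat R_+=\widehat R_-(I+J)$. Let $\Sigma'$ be the circle around the non-critical branch point.

\begin{lemma}\label{lem:J}
We have $\|J\|\lesssim1/n$ on the circle around the critical point, $\|J\|\lesssim r^{-1/2}c^{-2}\lesssim1/n$ on $\Sigma'$, and $\|J\|\lesssim n^{-2}(r/d)^2$ on the rest of $\Sigma_R$.
\end{lemma}

\begin{proof}
The first two estimates follow from \eqref{match}, \eqref{cond} and \eqref{nr}.

On the rays from $z_*$, both $|w_2-w_0|$ and $|w_j-w_0|$ are comparable to $|w_j-w_*|+|w_*-w_0|$. So the $\alpha$-dependent factors in \eqref{Tjump} are bounded. Let $d_*=|z-z_*|/c^3$. Lemma \ref{lem:lens} and the table give, with some $\eta>0$,
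\[ \|j_T-I\|\lesssim\exp\bigl(-\eta n_*(d_*/r_*)^{1/2}\bigr). \]

In Case 2, consider the segment and the circle around $0$. There \eqref{lamdiff} gives $\Re(\lambda(w_3)-\lambda(w_2))\le-\eta n_p$. The $\alpha$-dependent factor is $\OO(|(w_2-w_0)/(w_3-w_0)|^\alpha)$. If $p$ is critical, this factor is bounded and $d\asymp r$. Otherwise the factor is $\OO(r^{-|\alpha|})$ and $n_p\asymp c^2$.

By \eqref{nr}, $e^{-\eta c^2}$ is smaller than any power of $r/n$. The third estimate now follows from \eqref{cond}.
\end{proof}

The contour is a union of at most three circles and five segments or rays. The Cauchy operator $\mathcal C_-$ is therefore bounded on $L^2(\Sigma_R)$, uniformly in all parameters \cite{Da}. We have $\widehat R=I+\mathcal C\mu$, where $\mu=\widehat R_-J$ satisfies
\begin{equation}\label{sie}
\mu=J+(\mathcal C_-\mu)J .
\end{equation}
Since $\|J\|_\infty\lesssim1/n$, it follows that $\|\mu\|_2\lesssim\|J\|_2\lesssim1/n$.

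\begin{proposition}\label{prop:R}
\begin{enumerate}
\item[\rm(a)] In Cases 1 and 3, with $m$ and $\gamma$ as in Lemma \ref{lem:res},
\[ (T_1)_{31}=-\sum_{z_*\in\{0,s\}}\frac m\gamma+\OO\bigl(cr^{1/2}n^{-2}\bigr). \]
\item[\rm(b)] In Case 2, $(N^{-1}R^{-1}R'N)(0)=\OO\bigl(1/(c^3rn)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In these cases $r^{-1/2}c^{-2}\lesssim r/n$, so $\|J\|_2\lesssim r^{1/2}/n$. The coefficient of $1/\hat z$ in $\widehat R$ is $\widehat R_1=-\frac1{2\pi i}\int\mu\,d\hat z$. By \eqref{sie} and Lemma \ref{lem:J}, it equals the integral of $-J/(2\pi i)$ over the two circles, up to $\OO(r/n^2)$.

Since $(T_1)_{31}=c\,(W^{-1}\widehat R_1W)_{31}$, this error contributes $\OO(cr^{1/2}n^{-2})$. On each circle the remainder in \eqref{modelasym} contributes $\OO(cr_*^{1/2}n_*^{-2})$, which is no larger. The main terms are given by Lemma \ref{lem:res}.

(b) Write $\mu=\mu_0+\mu_1$, where $\mu_1$ is the restriction to $\Sigma'$. Off $\Sigma'$,
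\[ \mu_0=(I+\mathcal C_-\mu_1)J+(\mathcal C_-\mu_0)J . \]
Where $d\le1$, the function $\mathcal C_-\mu_1$ is bounded. Where $d>1$, we have $\|J\|\lesssim r/n$. So the first term on the right has $L^2$ norm $\OO(r^{1/2}/n)$. The second can be absorbed on the left, and we get $\|\mu_0\|_2\lesssim r^{1/2}/n$.

The origin corresponds to $\hat z_0$, which is at distance $\gtrsim r$ from $\Sigma_R$ and $\gtrsim1$ from $\Sigma'$. The Cauchy-Schwarz inequality gives $\widehat R(\hat z_0)=I+\OO(1/n)$ and $\widehat R'(\hat z_0)=\OO(1/(rn))$. At $\hat z_0$ we have $d\asymp r$, so $(W\widehat N)^{\pm1}$ is bounded by \eqref{cond}. This proves (b).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

The estimates above were obtained at points where $D\ne0$. We integrate them along segments that start at a point where $D>0$. As long as $D>0$, they keep the derivative of $\log D$ bounded on such a segment. Hence $D$ cannot reach $0$ there, and the estimates hold on the whole segment.

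\begin{proof}[Proof of Theorems \ref{th:case1} and \ref{th:const}]
At $s$ we have $m=-1/8$ and $\gamma=\lambda'(-c)+\OO(1/c)=\rho-\rho^*+\OO(1/c)$. At $0$ we have $m=(4\alpha^2-1)/8$ and $\gamma=\rho+\rho^*+\OO(1/c)$. Let $t=\min(t_+,t_-)$. Then $cr^{1/2}n^{-2}\asymp\kappa t^{-5/2}$, and the error caused by the terms $\OO(1/c)$ is no larger. So \eqref{drhoT} and Proposition \ref{prop:R}(a) give
\[ \partial_\rho F=a+\frac1{8(\rho^*-\rho)}+\frac{4\alpha^2-1}{8(\rho^*+\rho)}+\OO(\kappa t^{-5/2})=\partial_\rho F_1+\OO(\kappa t^{-5/2}). \]
By Proposition \ref{prop:limits}(a), $D>0$ when $t_+$ is a large constant and $s$ is large. We integrate in $\rho$ at fixed $s$ and obtain
\begin{equation}\label{int1}
F-F_1=e_1(s)+\OO(t^{-3/2}),\qquad e_1(s):=(F-F_1)(s,0),
\end{equation}
for large $s$ and $t$.

Now keep $t_+=x$ fixed and large, and let $s\to\infty$. Then $\rho^*-\rho\to0$, so $F_1\to-x^3/12-\frac18\log x+\chi$. Also $F\to\log\TW(-x)$ by Proposition \ref{prop:limits}(a). Hence
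\[ \limsup_{s\to\infty}|e_1(s)|\le\Bigl|\log\TW(-x)+\frac{x^3}{12}+\frac18\log x-\chi\Bigr|+\OO(x^{-3/2}). \]
We let $x\to\infty$ and use \eqref{airytail} to get $e_1(s)\to0$. This proves Theorem \ref{th:case1}.

For bounded $\rho$ we have $t_+\sim36^{1/3}(s/4)^{4/9}$ and $(\rho^*+\rho)/(2\rho^*)\to1/2$. The polynomial part of $F_1$ gives the power terms of \eqref{fixedrho} and $\rho^4/108+\alpha\rho^2/6$. The rest is $-\frac1{18}\log s+o(1)$ plus
\[ -\frac{\log6}{12}+\frac{\log2}9-\frac{4\alpha^2-1}8\log2+\chi=C_\alpha .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:case2}]
By \eqref{Rorigin}, $H_0=CRNe^\Lambda$. Hence \eqref{Nid} and Proposition \ref{prop:R}(b) give
\[ B_{22}=\Lambda_2'(0)+\OO\Bigl(\frac1{c^3rn}\Bigr),\qquad\Lambda_2'(0)=\frac1{z'(w_0)}\Bigl(\lambda'(w_0)+\frac{\alpha z''(w_0)}{2z'(w_0)}\Bigr). \]
By \eqref{cond} and Cauchy's estimate, $(N^{-1}N')(0)=\OO(1/(c^3r))$. For $\alpha=0$ this gives $B_{23}=\OO(e^{-\eta n_p}/(c^3r))$, which is within the same error.

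We keep $\rho=-3c$ fixed and vary $s$. Then $dw_0/ds=-1/z'(w_0)$. Moreover
\[ b=w_0+c,\qquad\lambda(-c)-\lambda(w_0)=2|\rho|b-\tfrac32b^2,\qquad-z'(w_0)=2|\rho|b-3b^2 . \]
So \eqref{ds} becomes $\partial_sF=\partial_sF_2+\OO(1/(c^3rn))$. By Proposition \ref{prop:limits}(b), $D>0$ when $s|\rho|$ is a large constant and $|\rho|$ is large. We integrate with $ds=-c^3d\hat z_0$ and find
\begin{equation}\label{int2}
F-F_2=e_2(\rho)+\OO(1/n),
\end{equation}
where $e_2(\rho)$ is the value at $\hat z_0=2$.

Take $s=S/(4|\rho|)$ with $S$ fixed and large, and let $\rho\to-\infty$. Then $n\asymp\sqrt S$, $b\to0$ and $2|\rho|b\to\sqrt S$. Thus $F_2$ tends to the explicit terms in \eqref{besseltail}, while $F\to\log D_{\rm Bes}(S)$. Letting $S\to\infty$ we conclude as before that $e_2(\rho)\to0$. In Case 2 we have $n\to\infty$, and hence $\rho\to-\infty$ by \eqref{nr}. The theorem follows.
\end{proof}

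\begin{proof}[Proof of Theorem \ref{th:case3}]
At $0$ we now have $\gamma=1/\kappa$ and $m=m_\alpha(x(0))$. The term at $s$ is $\OO(1/c)$. By \eqref{drhoT}, \eqref{x0} and Proposition \ref{prop:R}(a),
\[ \partial_\rho F=a+\kappa m_\alpha(-t_-)+\OO(c^{-1/3}). \]
From \eqref{a},
\[ a-s+\frac{\alpha(\rho^*-\rho)}3=\frac{(\rho^*+\rho)^2(\rho-2\rho^*)}{27}=-\frac{\kappa t_-^2}4+o(1). \]
Let $\Xi_s(x)$ be $F$ minus the first three terms on the right of \eqref{cross}, regarded as a function of $x=-t_-$. We have shown that $\Xi_s'(x)\to x^2/4-m_\alpha(x)$, locally uniformly as $s\to\infty$.

For fixed large $x$, formula \eqref{int1} at $t_-=x$ gives
\[ \limsup_{s\to\infty}\Bigl|\Xi_s(-x)+\frac{x^3}{12}-\frac{4\alpha^2-1}8\log x-\chi\Bigr|\lesssim x^{-3/2}. \]
The difference $\Xi_s(0)-\Xi_s(-x)$ converges. So the upper and lower limits of $\Xi_s(0)$ differ by $\OO(x^{-3/2})$ for every large $x$, and they coincide. Therefore $\Xi_s$ converges locally uniformly, and we call the limit $\log\tau_\alpha$. This proves \eqref{cross} and \eqref{tauleft}.

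For \eqref{tauright} we apply \eqref{int2} at $t_-=-x$, with $c=|\rho|/3$. Put $\sigma=2c-b$. Then $\sigma^2(3c-\sigma)=4c^3-s$, and $\sigma\sim\kappa\sqrt x$ as $s\to\infty$. It follows that
\[ 2|\rho|b-\frac32b^2-\frac{(\rho^*-\rho)^2}6=-\frac{\sigma^3}{2c}+o(1)\to-\frac23x^{3/2},\qquad\frac{2|\rho|b-3b^2}{2\kappa\rho^*}\to\sqrt x . \]
Substitution in $F_2$ gives \eqref{tauright}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
Let $\alpha=0$. Fix $\rho$, and take $s$ so small that $D(s,\pm\rho)\ne0$. Define $T$ by \eqref{Tdef} with $p=0$. Put $\Pi=E_{13}-E_{22}+E_{31}$ and $Q=\diag(-1,1,-1)$. By \eqref{curve}, $w_j(s-z)=-w_{4-j}(z)$. Hence
\[ QN(s-z)\Pi=N(z),\qquad\Pi\Lambda(s-z;-\rho)\Pi=\Lambda(z;\rho). \]
So $QT(s-z;-\rho)\Pi$ and $T(z;\rho)$ have the same jumps and the same normalization at infinity. Their singularities are at most logarithmic, and by Liouville's theorem they are equal.

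Therefore $X(s-z;-\rho)\Pi$ and $X(z;\rho)$ differ by a constant left factor. The function $\frac12\Tr A^2$ from the proof of Proposition \ref{prop:diff} is then invariant under $(z,\rho)\mapsto(s-z,-\rho)$. Its residue at $s$ is $\partial_sF(s,\rho)$, so its residue at $0$ is $-\partial_sF(s,-\rho)$. The two residues add up to $\rho$. Integration from $s=0$ proves the theorem for small $s$. Both sides are entire in $s$, so it holds for all $s$.
\end{proof}

\section{Appendix: the Airy and Bessel limits}

These limits are suggested by the results of \cite{KMW1}. An analogue of (a) for the Pearcey kernel is due to Bertola and Cafasso \cite{BC}. We give proofs because we need convergence of the determinants.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item[\rm(a)] If $s\to\infty$ and $t_+\to t\in\R$, then $D(s,\rho)\to\TW(-t)$.
\item[\rm(b)] If $S>0$ is fixed and $\rho\to-\infty$, then $D(S/(4|\rho|),\rho)\to D_{\rm Bes}(S)$.
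\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $k=\rho/3$ and $\epsilon=(4/(3k^2))^{1/3}$. In \eqref{kernel} put $u=kU$, $v=kV$, $x=k^3\hat x$ and $y=k^3\hat y$. Up to a conjugation of the kernel, the exponent is $k^2(g(U;\hat x)-g(V;\hat y))$, where
\[ g(U;\hat x)=\Bigl(1-\frac{\hat x}4\Bigr)g_0(U)+\frac{\hat x}4g_4(U),\qquad g_0=\frac{(U+2)(U+4)}2,\qquad g_4=\frac{(U+2)^3}{2U}. \]
We write $x=4k^3-4k\xi/\epsilon$ and $y=4k^3-4k\xi'/\epsilon$. The interval $(0,s)$ becomes $(-t+o(1),k^2\epsilon)$.

For $U$ we take the rays $-2+e^{\pm2\pi i/3}\R_+$. The upper half of the $V$-contour goes straight from $-2$ to $2i$, then along $|V|=2$ to $2$, and then along $\R_+$ to $0$. The lower half is its mirror image. Inside $|U+2|<\epsilon$ and $|V+2|<\epsilon$, we replace the contours by circular arcs, on the left for $U$ and on the right for $V$.

Off these small arcs, adding the arguments of the factors shows the following. On the $U$-contour, $\arg g_0$ and $\arg g_4$ lie in $[2\pi/3,4\pi/3]$. On the $V$-contour, they lie in $[-5\pi/12,5\pi/12]$. On the small arcs $k^2g_4$ is bounded, $\Re g_0(U)\le-\eta\epsilon$ and $\Re g_0(V)\ge\eta\epsilon$, for some $\eta>0$. For $0\le\hat x\le4$, $g$ is a convex combination of $g_0$ and $g_4$, and so
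\[ k^2\Re g(U;\hat x)\le\OO(1)-\eta\xi-\eta k^2\min(|U+2|^3,|U+2|^2). \]
The same bound, with $\xi'$ and $V$, holds for $-k^2\Re g(V;\hat y)$. Bounded negative values of $\xi$ or $\xi'$ add at most $\OO(|U+2|/\epsilon)$ or $\OO(|V+2|/\epsilon)$, so the bounds persist with a smaller $\eta$.

On $0<V\le2$ we use instead $g(V;\hat y)\ge4+\hat y/V$, together with
\[ \int_0^2V^{\alpha-1}e^{-k^2\hat y/V}dV\lesssim\hat y^{-\beta},\qquad\max(0,-\alpha)<\beta<1 . \]

Now put $U=-2+\epsilon U'$ and $V=-2+\epsilon V'$. By dominated convergence the rescaled kernel tends to
\[ \frac1{(2\pi i)^2}\iint\frac{e^{V'^3/3-\xi'V'-U'^3/3+\xi U'}}{V'-U'}\,dU'dV', \]
which is the Airy kernel. It is bounded by a constant times $e^{-\eta(\xi+\xi')}(1+e^{-k^2}\hat y^{-\beta})$. The integral of $e^{-k^2}\hat y^{-\beta}$ over the $\xi'$-interval tends to $0$. Hadamard's inequality then gives convergence of the Fredholm series.

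(b) Let $\mathcal J(x)=x^{-\alpha/2}J_\alpha(2\sqrt x)$, an entire function of order $1/2$. Let $Z,Z'$ be independent standard Gaussian variables. We expand $e^{x/u}$ and use $\Gamma(\beta)(-u)^{-\beta}=\int_0^\infty\xi^{\beta-1}e^{u\xi}d\xi$ to get
\[ \frac1{2\pi i}\int_\Gamma(-u)^{-\alpha-1}e^{\theta(u;x)}du=\mathbb E\bigl[\mathbf 1_{Z>\rho}\,(Z-\rho)^\alpha\mathcal J(x(Z-\rho))\bigr]. \]
From $e^{-v^2/2}=\mathbb Ee^{-ivZ'}$ and \eqref{hankel},
\[ \frac1{2\pi i}\int_\Sigma(-v)^{\alpha-1}e^{-\theta(v;y)}dv=y^\alpha\,\mathbb E\,\mathcal J(-y(\rho+iZ')). \]
Since $1/(v-u)=\int_0^\infty e^{\omega(u-v)}d\omega$, the kernel is the product of these two functions, integrated over the parameter from $\rho$ to $\infty$. Thus
\begin{equation}\label{gaussform}
K(x,y)=y^\alpha\,\mathbb E\int_0^{(Z-\rho)_+}\xi^\alpha\mathcal J(x\xi)\,\mathcal J\bigl(y(\xi-Z-iZ')\bigr)\,d\xi,
\end{equation}
which is a version of the formula in \cite{DF,DV}. We rescale $\xi$ by $|\rho|$ and obtain, as $\rho\to-\infty$,
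\[ \frac{y^{-\alpha}}{4|\rho|}K\Bigl(\frac x{4|\rho|},\frac y{4|\rho|}\Bigr)\to\frac1{4^{\alpha+1}}\int_0^1\xi^\alpha\mathcal J\Bigl(\frac{x\xi}4\Bigr)\mathcal J\Bigl(\frac{y\xi}4\Bigr)d\xi, \]
uniformly on $[0,S]^2$. Multiplied by $y^\alpha$, the limit is $(y/x)^{\alpha/2}$ times the Bessel kernel. As $y^\alpha$ is integrable on $(0,S)$, the determinants converge.
\end{proof}

\end{document}
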